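\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Products of two conjugacy classes in virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that the product of two conjugacy classes in a finitely generated
virtually free group need not be closed in the profinite topology.
For every sufficiently large prime $p$ we construct an amalgam $\Gamma$ of two
finite groups, and a class $D$ of elements of order $p$, such that no three
elements of $D$ have product $1$, whereas every finite quotient of $\Gamma$ is
generated by three elements of the image of $D$ with product $1$.
Hence the profinite completion of the $(p,p,p)$ triangle group maps onto that of
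$\Gamma$, and splits as an amalgamated free profinite product.
The proof compares structure constants with the contributions of maximal
subgroups, one chief factor at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a finite group, a structure constant decides whether a given element lies in
the product of two given conjugacy classes. In an infinite group one can apply
this test in every finite quotient, and ask whether an element which always passes
really does lie in the product. In other words, is the product of two conjugacy
classes closed in the profinite topology?

For finitely generated virtually free groups there are reasons to expect that it is.
A single conjugacy class is closed, by Dyer \cite{Dyer}, and so is any product of
finitely generated subgroups, by the theorem of Ribes and Zalesskii \cite{RZ}.
Khelif \cite{Khelif} showed that the commutators in a free group form a closed set.
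On the other hand, Coulbois and Khelif \cite{CK} found an equation over a free group
whose insolubility cannot be detected in finite quotients. Products of conjugacy
classes were studied by Howie \cite{Howie} in the pro-$p$ topology, and by Glebsky and
Rivera \cite{GR} in the profinite topology. It follows from the work of Nikolov and
Segal \cite{NS12} that a product of sufficiently many classes in a free group can
fail to be closed; see Nikolov, Schneider and Thom \cite{NST}. That argument
requires a large number of classes, and I have not found the case of two classes
in a virtually free group decided anywhere.

A related question concerns triangle groups. These have Serre's property FA
\cite{Serre}, so they are not amalgamated free products. The splittings of other
Fuchsian groups pass to their profinite completions (see \cite{BCR}),
and one may ask whether the completion of a triangle group can split as well.
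It is known that FA is not a profinite property \cite{CLRS}, and the Frobenius groups of
Guralnick and Haran \cite{GH} show that Serre's argument fails for profinite trees,
but neither result provides a splitting of this kind.

We answer both questions with one example. For every sufficiently large prime $p$ we
construct a finitely generated virtually free group $\Gamma$, and a conjugacy class $D$
of elements of order $p$ in $\Gamma$, with the following properties:
\begin{itemize}
\item the equation $xyz=1$ has no solution with $x,y,z\in D$;
\item in every finite quotient $G$ of $\Gamma$ it has a solution in the image of $D$,
and indeed a solution which generates $G$.
\end{itemize}
Thus the product $DD$ is not closed, and by Dyer's theorem two is the least number of
classes for which this can happen. Moreover, the profinite completion of the
$(p,p,p)$ triangle group is a non-trivial amalgamated free profinite product.
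These results are Theorems~\ref{main} and \ref{profinite}.

The group is defined in Section~\ref{group}. In Section~\ref{fixed} we show that the
elements of $D$ have small fixed spaces in all non-trivial irreducible representations,
and that $\Gamma$ has few homomorphisms to finite groups. Section~\ref{constants}
contains the structure constant formula we need, and a list of quoted results,
several of which depend on the classification of finite simple groups.
Simple quotients and their covering groups are treated in Sections~\ref{alt} and
\ref{classical}, and arbitrary finite quotients in Section~\ref{general}.
The induction used there is modelled on that of Nikolov and Segal \cite{NS07}, and the
summation over maximal subgroups follows Liebeck and Shalev \cite{LSF}.
The profinite consequences are drawn in Section~\ref{further}.

Groups act on the right, and $x^g=g^{-1}xg$. Modules are finite-dimensional, and $V^H$
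is the fixed space of $H$ on $V$. The prime $p$ is assumed to be sufficiently large, and
$$\eps=3/(2p).$$
We write $o(1)$ for a quantity which tends to $0$ as $p\to\infty$, uniformly in all
other parameters.

\section{The group $\Gamma$}
\label{group}
Let $E=\langle u,s\mid u^p=s^2=(us)^2=1\rangle$ be dihedral of order $2p$. Choose distinct
primes $\ell_1,\ell_2>8p^2$, both congruent to $1$ modulo $p$, and let $K$ be the regular
module for $E$ over $\mathbb Z/\ell_1\ell_2\mathbb Z$. Put
$$A=K\rtimes E,\qquad C=K\rtimes\langle s\rangle.$$
Let $Y$ be the union of two regular orbits of $C$, so that $C$ is a subgroup of
$B=\Alt(Y)$. Our group and conjugacy class are
$$\Gamma=A*_CB,\qquad D=u^\Gamma.$$
As an amalgam of two finite groups, $\Gamma$ is finitely generated and virtually free.

We have $\Gamma=\langle u,B\rangle$. The normal closure of $B$ contains $s$ and $s^u$, so is
the whole of $\Gamma$. Hence $\Gamma$ is perfect, and the simple group $B$ embeds in every
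non-trivial quotient of $\Gamma$.
Since $\ell_j\equiv1\pmod p$, we may fix $t_j\in K$ of order $\ell_j$ such that $u$
normalizes $\langle t_j\rangle$ without centralizing it.

\begin{lemma}
\label{none}
No three elements of $D$ have product $1$.
\end{lemma}
\begin{proof}
Consider the action of $\Gamma$ on its Bass--Serre tree. Since $p$ does not divide $|C|$,
the element $u$ fixes no edge. So it fixes exactly one vertex $v$, whose stabilizer is $A$,
and $u^g$ fixes only $vg$. If $x,y,z\in D$ and $xyz=1$, then $x,y,z$ have a common fixed
vertex \cite[I.6.5]{Serre}, which after conjugation we may take to be $v$. Then all three
are conjugate to $u$ in $A$. Passing to $A/K\cong E$ gives $u^{\pm1\pm1\pm1}=1$, which is
impossible as $p>3$.
\end{proof}

\section{Fixed spaces and homomorphisms}
\label{fixed}
A cycle of prime length in an imprimitive permutation group has its support inside a
single block. Also, the commutator of two cycles whose supports share exactly one point is
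a $3$-cycle. So Jordan's theorem gives the following fact.
\begin{itemize}
\item[(J)] A collection of cycles of odd prime lengths generates the alternating group,
provided that their supports form a connected cover of the underlying set, and two of the
supports meet in exactly one point.
\end{itemize}

\subsection{Fixed spaces}
The first lemma is a finite version of the Mautner phenomenon.
\begin{lemma}
\label{mautner}
Let an element $g$ of prime order $m$ normalize a finite abelian group $R$, with $C_R(g)=1$.
If $V$ is a module for $\langle R,g\rangle$ in characteristic not dividing $|R|$, then
$V^g\cap V^R$ has codimension at most $(\dim V)/m$ in $V^g$.
\end{lemma}
\begin{proof}
After extending the field, $V$ is the direct sum of $V^R$ and the weight spaces for the
non-trivial characters of $R$. The latter are permuted by $g$ in orbits of length $m$.
\end{proof}

\begin{lemma}
\label{four}
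Let $t\in\{t_1,t_2\}$ and $r\in\{3,5\}$. Then $B$ is generated by four abelian $r$-subgroups
$R$, each normalized by $t$ with $C_R(t)=1$.
\end{lemma}
\begin{proof}
The element $t$ is semiregular on $Y$, of order $\ell$ say. Let $X$ be a transversal for its
orbits. Cover $X$ by a chain of $r$-subsets, such that consecutive subsets meet, other
pairs are disjoint, and the first two share exactly one point. Choose an $r$-cycle on each.
The odd-numbered and even-numbered cycles generate abelian $r$-groups $P_1$ and $P_2$, and
$\langle P_1,P_2\rangle=\Alt(X)$ by (J). Inside
$\prod_i\Alt(Xt^i)\cong\Alt(X)^\ell$ put
$$R_j=\{(g_1,\ldots,g_\ell)\in P_j^\ell\mid g_1\cdots g_\ell=1\}.$$
Then $t$ normalizes $R_j$, and $C_{R_j}(t)=1$ because $r\ne\ell$.
The group $\langle R_1,R_2\rangle$ projects onto the first factor $\Alt(X)$. It also
meets that factor non-trivially, as we see from the commutator of $(a,a^{-1},1,\ldots,1)$
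and $(b,1,b^{-1},1,\ldots,1)$. Hence it is the whole of $\Alt(X)^\ell$.

Now repeat the construction with the transversal $X'$ obtained by replacing one point
$\alpha\in X$ by $\alpha t$. The sets $Xt^i$ and $X't^i$ form a connected cover of $Y$,
so the four subgroups generate $B$.
\end{proof}

\begin{lemma}
\label{small}
Let $V$ be a $\Gamma$-module over any field, and $g\in\{u,t_1,t_2\}$. Then
$$\dim V^g\le\dim V^\Gamma+\eps\dim V.$$
\end{lemma}
\begin{proof}
Let $n=\dim V$, and apply Lemma~\ref{four} with $r$ different from the characteristic.
By Lemma~\ref{mautner}, $V^B$ has codimension at most $4n/\ell_j$ in $V^{t_j}$.
Since $V^{t_j}$ is invariant under $u$, the subspace $\bigcap_iV^Bu^i$ has codimension at
most $4pn/\ell_j\le n/(2p)$ in it. This subspace is invariant under $u$ and centralized by
$B$. So it is a submodule on which $B$, and therefore $\Gamma$, acts trivially. Thus
$$\dim V^{t_j}\le\dim V^\Gamma+n/(2p).$$
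Finally, choose $j$ with $\ell_j$ different from the characteristic. Lemma~\ref{mautner}
with $R=\langle t_j\rangle$ gives $\dim V^u\le\dim V^{t_j}+n/p$.
\end{proof}

\begin{lemma}
\label{conseq}
Let $g\in\{u,t_1,t_2\}$.
\begin{enumerate}
\item If $\Gamma$ acts transitively on $n>1$ points, then $n>8p^2$, and $g$ has at most
$\eps n+1\le2\eps n$ cycles, counting fixed points.
\item If $\Gamma$ has an absolutely irreducible projective representation of degree $n>1$,
then $n\ge1/(2\eps)$. A matrix representing $g$ has centralizer algebra of dimension at most
$2\eps n^2$, so its eigenspaces over the algebraic closure have dimension at most
$(2\eps)^{1/2}n$.
\item If $\phi$ is an epimorphism from $\Gamma$ to a finite simple group $S$, then $S$ is
alternating or classical, and $|C_S(\phi(g))|\le|S|^{o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the group $B$ acts faithfully, so $n\ge|Y|>8p^2$. Now apply Lemma~\ref{small} to the
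permutation module.

In (2) we apply Lemma~\ref{small} to the conjugation action on matrices. The centralizer
algebra has dimension at most $1+\eps n^2$, and at least $n$. Hence $\eps n^2\ge n-1\ge n/2\ge1$,
and the assertions follow.

In (3) the group $S$ is non-abelian. The sporadic and exceptional groups have projective
representations of bounded degree, so are excluded by (2). If $S=\Alt(n)$, then the
centralizer has order at most $n^{2\eps n}$, even in $\Sym(n)$, by (1). If $S$ is classical,
with natural module of dimension $n$ over a field of order $Q$, then the centralizer has order
at most $Q^{2\eps n^2}$ by (2), while $|S|\ge Q^{n^2/3}$.
\end{proof}

\subsection{Counting homomorphisms}
The next argument uses a chain of commuting generators, a device familiar from the theory
of cost and rank gradient (see \cite{AGN}).
\begin{lemma}
\label{homs}
Let $N$ be a normal subgroup of a finite group $G$, and let $\Psi$ be a set of homomorphisms
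$\Gamma\to G$ which all agree modulo $N$. If $|C_N(\psi(t_j))|\le\gamma$ for all $\psi\in\Psi$
and $j=1,2$, then $|\Psi|\le|N|\gamma^5$.
\end{lemma}
\begin{proof}
Since $\langle t_1\rangle\times\langle t_2\rangle$ is semiregular on $Y$, we can write
$Y=X\times\mathbb Z/\ell_1\mathbb Z$, with $t_2$ acting on the first coordinate and $t_1$ on the
second. Let $a,b$ generate $\Alt(X)$, acting on the first coordinate, so that
$t_2\in\langle a,b\rangle$. Let $c_j$ be the cycle of $t_j$ through one chosen point of $Y$.
By (J), the conjugates of $c_1$ and $c_2$ under $\langle a,b\rangle$ generate $B$. Hence
$\Gamma=\langle a,b,c_1,u,c_2\rangle$.

There are at most $|N|$ choices for $\psi(t_1)$. Each of $a,b,c_1,u$ conjugates $t_1$ to a
prescribed power of itself, so its image is then determined up to an element of
$C_N(\psi(t_1))$. These images determine $\psi(t_2)$, and then $\psi(c_2)$ is determined up to
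an element of $C_N(\psi(t_2))$.
\end{proof}

If $G$ is a quotient of $\Gamma$, then each complement $H$ to $N$ in $G$ is the image of the
homomorphism $\Gamma\to G/N\cong H$. These homomorphisms agree modulo $N$, so
Lemma~\ref{homs} can be used to count complements.

\section{Structure constants}
\label{constants}
We need the Frobenius formula relative to a normal subgroup $N$. If $\theta\in\Irr(N)$ is
invariant under $x$, then it extends to $\langle N,x\rangle$. All extensions have the same
absolute value at $x$, and we denote this by $|\theta(x)|$.

\begin{lemma}
\label{frob}
Let $N$ be a normal subgroup of a finite group $G$, and let $x_1,x_2,x_3\in G$ with
$x_1x_2x_3\in N$. Let $P$ be the probability that $x_1^{a_1}x_2^{a_2}x_3^{a_3}=1$, where the
$a_i$ are chosen uniformly and independently from $N$. Then
$$\bigl||N|P-1\bigr|\le\sum_\theta\frac{|\theta(x_1)|\,|\theta(x_2)|\,|\theta(x_3)|}{\theta(1)},$$
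summed over the non-trivial $\theta\in\Irr(N)$ which are invariant under all three $x_i$.
\end{lemma}
\begin{proof}
The elements $X_i=|N|^{-1}\sum_{a\in N}x_i^a$ of $\mathbb CG$ commute with $N$, and their product
lies in the centre of $\mathbb CN$. Write it as $\sum\omega_\theta e_\theta$, where the $e_\theta$
are the primitive central idempotents of $\mathbb CN$. The coefficient of $1$ gives
$|N|P=\sum\omega_\theta\theta(1)^2$, and the trivial character contributes $1$.

We have $X_ie_\theta=e_\theta X_i=X_ie_\theta^{x_i}$, so $X_ie_\theta=0$ unless $\theta$ is
invariant under $x_i$. If it is invariant, then the irreducible representations of
$\langle N,x_i\rangle$ over $\theta$ are the extensions of $\theta$, and $X_i$ acts on each as a
scalar of absolute value $|\theta(x_i)|/\theta(1)$. This number is therefore the operator norm of
$X_ie_\theta$ on $\mathbb CG$, and $|\omega_\theta|$ is at most the product of the three norms.
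\end{proof}

We call the right-hand side the \emph{error term}. For a finite group $H$ put
$\zeta_H(\sigma)=\sum_{\chi\in\Irr(H)}\chi(1)^{-\sigma}$. For a space $W$ with a zero, unitary,
symplectic or quadratic form, $\Omega(W)$ denotes $SL(W)$, $SU(W)$, $Sp(W)$ or the derived group
of the orthogonal group, respectively. Orthogonal groups of odd dimension in characteristic $2$
are regarded as symplectic groups. We quote the following results, in which $c$ is an absolute
constant.
\begin{itemize}
\item[(Q1)] There is $\delta>0$ with the following property. If $L$ is a spin group, or lies
between a quasisimple group $\Omega(W)$ and the full isometry group of $W$, and
$|C_L(g)|\le|L|^\delta$, then $|\chi(g)|\le\chi(1)^{1/6}$ for all $\chi\in\Irr(L)$
\cite[Theorem 1.3]{GLT}.
\item[(Q2)] If $L$ is quasisimple, then $\zeta_L(2)\le c$ \cite[Theorem 1.1]{LSF}. If also $L$ is
of Lie type and of sufficiently large rank, then $\zeta_L(1/2)\le3/2$ \cite[Theorem 1.2]{LSC}.
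\item[(Q3)] If $S$ is non-abelian simple, then $\sum_M|S:M|^{-3/2}\le c$, summed over all maximal
subgroups $M$ \cite[Theorem 1.1]{LMS}.
\item[(Q4)] A finite group has at most $cn^{3/2}$ core-free maximal subgroups of index $n$
\cite{LPS}.
\item[(Q5)] Let $V$ have large dimension, let $S$ be the simple quotient of $\Omega(V)$, and let
$M$ be maximal in $\Omega(V)$, of index less than $|S|^{1/5}$. Then either $M$ is the stabilizer of
a subspace, or $M$ is an orthogonal group inside a symplectic group in characteristic $2$. The
subspace is totally singular, or non-degenerate, or a non-singular $1$-space of an orthogonal
space in characteristic $2$. This holds because all other primitive actions of $S$ have a base of
size at most $5$ \cite{Burness}.
\end{itemize}
We also use the solubility of the outer automorphism groups of simple groups, and the known Schur
multipliers. In particular, the multiplier of $S$ has order at most $|S|$.

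In the next two sections $\phi:\Gamma\to S$ is an epimorphism onto a finite simple group, $L$ is
the full covering group of $S$, and $D_1,D_2,D_3$ are any three classes of $L$ which map onto
$\phi(D)$. A triple of elements of $S$ is called \emph{good} if it generates $S$ and is the image
of a triple in $D_1\times D_2\times D_3$ with product $1$.

\section{Triples in alternating groups}
\label{alt}
Let $S=\Alt(n)$. Here $\phi(u)$ may fix a positive proportion of the points, and the error term
need not be small. Instead we construct the triples directly, by a variant of the method of
joining coset diagrams due to Higman and Conder \cite{Conder}.

Let $\phi(u)$ have cycle type $p^k1^f$. By Lemma~\ref{conseq} we have $n>8p^2$ and
$k+f\le\eps(pk+f)+1$. Hence $k$ is large and $(1-\eps)f\le k/2+1$, so $f\le k$.
The class $\phi(D)$ consists of all permutations of this cycle type. Each has a unique lift of
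order $p$ in the double cover $L$. For a triple with product $1$, these lifts have product $\pm1$,
which we call the \emph{sign} of the triple. The good triples are the generating triples in
$\phi(D)$ with product $1$ and one particular sign, depending on the $D_i$.

\subsection{The construction}
If $z$ and $\tau$ are elements of any group, and $\tau_i=\tau^{z^i}$, then
$z^\tau=z\tau_1^{-1}\tau$ and $z^{\tau_1^{-1}}=z\tau_2\tau_1^{-1}$, so
\begin{equation}
\label{identity}
z^{-2}\cdot z^\tau\cdot z^{\tau_1^{-1}}=\tau_2^{-1}\tau_1\tau_2\tau_1^{-1}.
\end{equation}
Thus if $z\in\phi(D)$, and $\tau\in\Sym(n)$ commutes with $\tau^z$, the three factors on the left
form a triple in $\phi(D)$ with product $1$.

Label the points $i_j$, for $i\in\mathbb Z/p\mathbb Z$ and $1\le j\le k$, and $\infty_j$, for
$1\le j\le f$, so that $z$ maps $i_j$ to $(i+1)_j$ and fixes $\infty_j$. We take
$\tau=\rho\lambda\alpha\sigma$, where
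$$\rho=(0_1,2_1,4_1),\qquad \lambda=\prod_{j<k}(6_j,8_{j+1}),\qquad
\alpha=\prod_{j\le f}(\infty_j,11_j)(12_j,16_j)(10_j,15_j),$$
and $\sigma$ is any cycle of length prime to $3$ supported on the $h=k(p-19)/2$ points $i_j$
with $i\in\{18,20,\ldots,p-3\}$. Then
$$\alpha^z=\prod_{j\le f}(\infty_j,12_j)(11_j,16_j)(13_j,17_j)$$
commutes with $\alpha$. All other pairs among $\rho,\lambda,\alpha,\sigma$ and their conjugates
by $z$ have disjoint supports. So these eight permutations commute, and $\tau$ commutes
with $\tau^z$.

\subsection{Generation}
The triple generates a group $H$ containing $z$ and $w=z^{-1}z^\tau=(\tau^z)^{-1}\tau$.
Since $w$ maps $6_j$ to $8_{j+1}$, and $\infty_j$ to $16_j$, the group $H$ is transitive.
If $\sigma$ has length $d$, then $w^{2d}=(\rho^z)^{-2d}\rho^{2d}$ is non-trivial, and is supported
on the first $p$-cycle $\Sigma$ of $z$. The subgroup of $H$ supported on $\Sigma$ is therefore
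non-trivial. As it is normalized by $z$, it is transitive on $\Sigma$, so contains a $p$-cycle.

It follows that if $H$ is imprimitive, then $\Sigma$ lies in a single block. This block is fixed
by $z$, and also by $w$, which maps $0_1$ to $2_1$. As $H=\langle z,w\rangle$, this contradicts
transitivity. So $H$ is primitive and contains a $p$-cycle, and $H=S$ by Jordan's theorem.

\subsection{The sign}
Apply \eqref{identity} in a double cover of $\Sym(n)$ containing $L$. We see that the sign of the
triple is the commutator of lifts of $\tau$ and $\tau^z$. On commuting permutations this
commutator is multiplicative in each variable, and for permutations with disjoint supports it is
$-1$ just when both are odd. Put $\beta=\rho\lambda\alpha$. The contributions of the pairs
$(\beta,\sigma^z)$ and $(\sigma,\beta^z)$ are equal, and cancel. Hence the sign is the parity
$\pm1$ of $\sigma$, multiplied by a factor which does not depend on $\sigma$.

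\subsection{Conclusion}
Among $h-3,\ldots,h$ there are integers of both parities which are prime to $3$. So for each $z$
and each sign there are at least $(h-4)!$ suitable cycles $\sigma$. Also $h=(1/2-o(1))n$, since
$pk\le n\le(p+1)k$. The triple determines $z$, and determines $\tau$ up to an element of
$C_{\Sym(n)}(z)$, a group of order $(n!)^{o(1)}$. Letting $z$ run over its class, we obtain the
following count.
\begin{theorem}
\label{altcount}
If $S$ is alternating, then there are at least $|S|^{3/2-o(1)}$ good triples.
\end{theorem}

\section{Triples in classical groups}
\label{classical}
Let $S$ be the simple quotient of $\Omega=\Omega(V)$, where $V$ has dimension $n$ over a field of
order $Q$. By Lemma~\ref{conseq}, $n$ is large, so $L$ maps onto $\Omega$ with kernel of order at
most $2$. Let $E_i$ be the image of $D_i$ in $\Omega$. Then $|E_i|=|\Omega|^{1-o(1)}$, and the
eigenspaces of the elements of $E_i$ have dimension at most $e=(2\eps)^{1/2}n$.

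Let $y\in E_i$. The same bound holds for the eigenspaces of $y$ on any subquotient $V'$ of the
$\langle y\rangle$-module $V$. If $T$ is any $\langle y\rangle$-module, then a composition series
for $T$ over the algebraic closure shows that
\begin{equation}
\label{hombound}
\dim\Hom_{\langle y\rangle}(T,V')\le e\dim T,\qquad
\dim\Hom_{\langle y\rangle}(V',T)\le e\dim T.
\end{equation}

By (Q1) and (Q2), the error term in Lemma~\ref{frob} for $G=N=L$ and $x_i\in D_i$ is at most
$\zeta_L(1/2)-1\le1/2$. So a random triple in $D_1\times D_2\times D_3$ has product $1$ with
probability at least $1/(4|\Omega|)$. For a maximal subgroup $M$ of $\Omega$, of index $m$, let
$P_M$ be the probability that a random triple in $E_1\times E_2\times E_3$ lies in $M$ and has
product $1$. We shall show that $\sum_MP_M=o(1)/|\Omega|$.

\subsection{Subgroups of large index}
There are $|M|^2$ triples in $M$ with product $1$, so $P_M\le m^{-2}|\Omega|^{-1+o(1)}$. By (Q3),
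the subgroups with $m\ge Q^{n^2/500}$ contribute at most
$cQ^{-n^2/1000}|\Omega|^{-1+o(1)}$. This is $o(1)/|\Omega|$, since $|\Omega|\le Q^{n^2}$.
The remaining subgroups are described by (Q5).

\subsection{Stabilizers of subspaces}
Let $M$ be the stabilizer of a subspace $U$ of dimension $k$. Passing to $U^\perp$ or to the dual
of $V$ if necessary, we assume $k\le n/2$. The order formulae give $m\ge Q^{kn/5}$, so we need only
consider $k<n/100$. For each such $k$ there are at most four classes of subgroups.

In the linear case we interpret $U^\perp$ as $V$. Put $W=U^\perp/(U\cap U^\perp)$, so that
$\dim W\ge n-2k$. Let $R$ be the kernel of the action of $M$ on $W$. Then $\bar M=M/R$ lies between
$\Omega(W)$ and the isometry group of $W$, where $W$ is symplectic if $U$ is a non-singular
$1$-space of an orthogonal space in characteristic $2$. In particular $|\bar M:\Omega(W)|\le Q^2$,
so $\zeta_{\bar M}(1/2)\le2Q^2$ by (Q2) and Clifford theory.

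Let $F_i$ be the image of $E_i\cap M$ in $\bar M$. By \eqref{hombound}, the elements of $F_i$ have
centralizers of order at most $Q^{en}=|\bar M|^{o(1)}$. So (Q1) and Lemma~\ref{frob} show that
$F_1\times F_2\times F_3$ contains at most $2Q^2|F_1||F_2||F_3|/|\bar M|$ triples with product $1$.
Each of them lifts to $|R|^2$ triples in $M$ with product $1$. Hence
\begin{equation}
\label{PM}
P_M\le\frac{2Q^2|R|^2}{|\bar M|}\prod_{i=1}^3\frac{|F_i|}{|E_i|}.
\end{equation}

To estimate $|F_i|$, let $y\in E_i\cap M$. A $y$-invariant $k$-space is the image of a homomorphism
from one of at most $Q^{k^2}$ modules of dimension $k$. By \eqref{hombound} there are at most
$Q^{k^2+ke}$ such subspaces, so
$$|E_i\cap M|/|E_i|\le Q^{k^2+ke}/m.$$
If $g\in C_R(y)$, then $g-1$ restricts to a $\langle y\rangle$-homomorphism $U^\perp\to U$. Two
such elements with the same restriction differ by a $\langle y\rangle$-homomorphism
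$V/U^\perp\to V$. So $|C_R(y)|\le Q^{2ke}$. Each fibre of the map $E_i\cap M\to F_i$ contains an
$R$-class, and therefore
$$|F_i|/|E_i|\le Q^{k^2+3ke}/(m|R|).$$
Substituting in \eqref{PM}, and using $m|R||\bar M|=|\Omega|$, we find that the $m$ conjugates of
$M$ contribute at most
$$\frac{2Q^{2+3k^2+9ke}}{m|\Omega|}\le\frac{2Q^{2-2kn/25}}{|\Omega|},$$
since $k,e\le n/100$. The sum over $k$ is $o(1)/|\Omega|$.

\subsection{Orthogonal subgroups of symplectic groups}
Here there are two classes, and $m\ge Q^n/4$. Inequality \eqref{PM} holds as before, with $R=1$ and
$\bar M=M$. Two $y$-invariant quadratic forms with the given polarization differ by the square of
a $y$-invariant linear form, so there are at most $Q^e$ of them. Hence $|F_i|/|E_i|\le Q^e/m$, and
each class contributes at most $2Q^{2+3e}/(m|\Omega|)=o(1)/|\Omega|$.

\subsection{Conclusion}
The maximal subgroups account for only a small part of the structure constant. So with probability
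at least $1/(8|\Omega|)$, a random triple in $D_1\times D_2\times D_3$ maps to a good triple. Any one
triple in $\phi(D)$ arises with probability $|S|^{-3+o(1)}$, and $|\Omega|=|S|^{1+o(1)}$. This gives
the second count.
\begin{theorem}
\label{classcount}
If $S$ is classical, then there are at least $|S|^{2-o(1)}$ good triples.
\end{theorem}

\section{Triples in arbitrary finite quotients}
\label{general}
Let $G$ be a finite quotient of $\Gamma$. We prove by induction on $|G|$ that $G$ is generated by
three elements of the image of $D$ with product $1$. We may suppose $G\ne1$.

Let $N$ be minimal among the non-central normal subgroups of $G$, and put $Z=N\cap Z(G)$. Bars now
denote images modulo $Z$. Then $\bar N$ is a minimal normal subgroup of $\bar G$, and we put
$m=|\bar N|$. Since $G$ is perfect, its second centre is equal to its centre, so $[N,G]=N$. For
the same reason, a subset which generates $\bar G$ also generates $G$.

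By induction there are $x_1,x_2,x_3$ in the image of $D$ which generate $G$ modulo $N$ and have
product in $N$. Choose $a_1,a_2,a_3\in N$ at random, and put $y_i=x_i^{a_i}$. It is enough to show
that, with positive probability, $y_1y_2y_3=1$ and the $\bar y_i$ generate $\bar G$. Note that a
complement to $\bar N$ in $\bar G$ contains at most one triple $(\bar y_1,\bar y_2,\bar y_3)$, as it
meets each coset of $\bar N$ once.

\subsection{The abelian case}
Suppose that $\bar N$ is an elementary abelian $r$-group. It is a non-trivial irreducible module,
so by Lemma~\ref{small} the centralizers in $\bar N$ of $u,t_1,t_2$ have order at most $m^\eps$.
By Lemma~\ref{conseq}(2), its dimension over the field $F=\End_G(\bar N)$ is at least $1/(2\eps)$.
Thus $m$ is large, and $|F|\le m^{2\eps}$.

We first bound $|Z|$. We have $N'\le Z$. The abelian group $V=N/N'$ satisfies $V=[V,G]$, and $rV$
is central, so $rV=[rV,G]=0$. Thus $V$ is a module over $\mathbb F_r$ with no trivial quotient.
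Applying Lemma~\ref{small} to its dual gives $|Z/N'|\le|V^u|\le|V|^\eps$, whence
$|Z/N'|\le m^{2\eps}$. Also, commutation is a $G$-invariant bilinear map
$\bar N\times\bar N\to N'$ whose values generate $N'$. So the dual of $N'$ embeds in
$\Hom_G(\bar N,\bar N^*)$, and $|N'|\le|F|$. Altogether $|Z|\le m^{4\eps}$.

Let $\theta\ne1$ be a $G$-invariant irreducible character of $N$, lying over $\lambda\in\Irr(Z)$.
As $N=[N,G]$, it is not linear. So the invariant form $\lambda([\ ,\ ])$ on $\bar N$ is non-trivial,
and hence non-degenerate. It follows that $\theta$ is determined by $\lambda$, and has degree
$m^{1/2}$. The matrices representing a transversal for $Z$ in $N$ form a basis for the full matrix
algebra, and $x_i$ acts monomially on this basis by conjugation. Taking the trace gives
$|\theta(x_i)|^2\le|C_{\bar N}(x_i)|\le m^\eps$.

The error term in Lemma~\ref{frob} is therefore at most $m^{4\eps+3\eps/2-1/2}\le1/2$. So
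$y_1y_2y_3=1$ with probability at least $1/(2|N|)\ge m^{-1-4\eps}/2$. If the $\bar y_i$ fail to
generate $\bar G$, then they generate a complement to $\bar N$. By Lemma~\ref{homs} there are at
most $m^{1+5\eps}$ complements, and any one triple in $\bar G$ arises with probability at most
$m^{3\eps-3}$. So generation fails with probability at most $m^{8\eps-2}$, which is smaller.

\subsection{The case $\bar N\cong S^k$ with $k>1$}
Here $S$ is non-abelian simple. By minimality $N$ is perfect, so it is a central product of
quasisimple groups $L_1,\ldots,L_k$, permuted transitively by $G$. Their centres are conjugate and
central in $G$, so they are all equal to $Z$. By Lemma~\ref{conseq}(1) we have $k>8p^2$, and each of
$u,t_1,t_2$ has at most $2\eps k$ cycles on the factors. Hence any element of $\bar G$ which permutes
the factors as a conjugate of one of these does has centralizer in $\bar N$ of order at most
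$m^{2\eps}$. Also $|Z|\le|S|$, so $|N|=m^{1+o(1)}$.

We estimate the error term for certain subgroups of $N$ at the same time as for $N$ itself. Let
$N_0=R_1\cdots R_k$, where $Z\le R_j\le L_j$, and suppose that the $y_i$ permute the $R_j$. An
irreducible character of $N_0$ has the form $\theta=\theta_1\otimes\cdots\otimes\theta_k$. If it is
invariant under all the $y_i$, then it is determined by $\theta_1$, and has degree $\theta_1(1)^k$.
In an extension of $\theta$, the element $y_i$ permutes the tensor factors by unitary maps. Its trace
is a product of traces of unitary matrices of degree $\theta_1(1)$, one for each cycle. So
$|\theta(y_i)|\le\theta_1(1)^{2\eps k}$, and the error term for $N_0$ is at most
\begin{equation}
\label{tensor}
\zeta_{R_1}(k/2)-1.
\end{equation}
For $N_0=N$ this is at most $2^{2-k/2}c\le1/2$, by (Q2). Hence $y_1y_2y_3=1$ with probability at
least $1/(2|N|)$.

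For a maximal subgroup $H$ of $G$ with $HN=G$, let $P_H$ be the probability that the $y_i$ lie in
$H$ and have product $1$. We have $Z\le H$, and as in the O'Nan--Scott theorem there are three
possibilities for $\bar H\cap\bar N$:
\begin{enumerate}
\item it is trivial;
\item it is a product of at most $k/2$ full diagonal subgroups;
\item it is $\bar R_1\times\cdots\times\bar R_k$, where $Z<R_j<L_j$ and $H$ permutes the $R_j$.
\end{enumerate}
In the last two cases $H=N_G(H\cap N)$, and the core of $H$ is $C_G(\bar N)$. So by (Q4) there are
at most $cn^{3/2}$ such subgroups of index $n$.

At most $|\bar H\cap\bar N|^2$ of our triples with product $1$ lie in $\bar H$, and each arises with
probability at most $m^{6\eps-3}$. By Lemma~\ref{homs}, the subgroups of type (1) account for at most
$m^{1+10\eps}$ triples. For type (2) there are at most $k$ possible indices $n$, each at least
$m^{1/2}$, and each accounts for at most $cn^{3/2}(m/n)^2\le cm^{7/4}$ triples. So these two types
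contribute at most $m^{-5/4+o(1)}=o(1)/|N|$ to $\sum P_H$.

Now let $H$ have type (3), and put $N_0=H\cap N$ and $r=|L_1:R_1|$. The $r^k$ conjugates of $H$
correspond to the $k$-tuples of conjugates of the $R_j$ in the $L_j$. A tuple which is preserved by
$x_i$ is determined by one entry in each cycle. So the probability that all three $y_i$ lie in $H$ is
at most $r^{6\eps k-3k}$. Conditional on this event, the $y_i$ are independent, and their
distributions are invariant under conjugation by $N_0$. By Lemma~\ref{frob} and \eqref{tensor}, the
conditional probability that their product is $1$ is at most
$\zeta_{R_1}(2)/|N_0|=r^k\zeta_{R_1}(2)/|N|$.

If $\chi\in\Irr(L_1)$, then each irreducible constituent of its restriction to $R_1$ has degree at
least $\chi(1)/r$, so there are at most $r$ of them. Hence
$\zeta_{R_1}(2)\le r^3\zeta_{L_1}(2)\le cr^3$. The subgroups of type (3) therefore contribute at most
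$$\frac1{|N|}\sum_{r\ge2}cr^{3k/2}\cdot r^{6\eps k-3k}\cdot r^k\cdot cr^3
=\frac{c^2}{|N|}\sum_{r\ge2}r^{3-(1/2-6\eps)k}=\frac{o(1)}{|N|}.$$
Thus $\sum P_H<1/(2|N|)$, and some triple with product $1$ generates $G$.

\subsection{The simple case}
Finally let $\bar N=S$ be non-abelian simple, so that $N$ is quasisimple. Since $G$ is perfect, it
induces inner automorphisms on $N$. So $G=NC_G(N)$, and $S$ is a direct factor of $\bar G$. Let
$\phi:\Gamma\to S$ be the resulting epimorphism.

Write $x_i=v_iw_i$ with $v_i\in N$ and $w_i\in C_G(N)$. Then $w_1w_2w_3\in Z$, and after adjusting
$v_3$ and $w_3$ we may assume $w_1w_2w_3=1$. Now $y_1y_2y_3=v_1^{a_1}v_2^{a_2}v_3^{a_3}$. Lift the
classes of the $v_i$ to the full covering group of $S$, and apply Theorem~\ref{altcount} or
\ref{classcount}. We obtain at least $|S|^{3/2-o(1)}$ triples $(y_1,y_2,y_3)$ with product $1$, whose
projections to $S$ are distinct and generate $S$.

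Each of these triples generates, modulo $Z$, either $\bar G$ or a complement to $S$ which projects
onto $S$. The homomorphism $\Gamma\to\bar G$ defined by such a complement projects to an epimorphism
onto $S$. By Lemmas~\ref{conseq}(3) and \ref{homs} there are at most $|S|^{1+o(1)}$ of these
complements, and each contains at most one of the triples. So some triple generates $G$.

\subsection{Conclusion}
The induction is now complete. Together with Lemma~\ref{none} it gives our main result.
\begin{theorem}
\label{main}
For every sufficiently large prime $p$ there is an amalgam $\Gamma=A*_CB$ of finite groups, with a
conjugacy class $D$ of elements of order $p$, such that
\begin{enumerate}
\item no three elements of $D$ have product $1$;
\item every finite quotient of $\Gamma$ is generated by three elements of the image of $D$ with
product $1$.
\end{enumerate}
In particular, $D^{-1}$ is disjoint from $DD$ but lies in its closure. So the product of two
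conjugacy classes in a finitely generated virtually free group need not be closed in the profinite
topology.
\end{theorem}

\section{Further remarks}
\label{further}
Let $\Delta=\langle x,y,z\mid x^p=y^p=z^p=xyz=1\rangle$. Since $\Delta$ has property FA, every
homomorphism from $\Delta$ to $\Gamma$ has finite image. The profinite completions behave quite
differently.
\begin{theorem}
\label{profinite}
For every sufficiently large prime $p$ there is a continuous epimorphism
$\widehat\Delta\to\widehat\Gamma$. Moreover, $\widehat\Delta$ is an amalgamated free profinite
product $A_1\amalg_{C_1}B_1$ of closed subgroups, in which $C_1$ has finite index greater than $2$
in both $A_1$ and $B_1$.
\end{theorem}
\begin{proof}
The triples in Theorem~\ref{main}(2) form an inverse system of non-empty finite sets, indexed by the
finite quotients of $\Gamma$. A point of the inverse limit is a triple of topological generators of
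$\widehat\Gamma$ satisfying the relations of $\Delta$. This gives the epimorphism. Let $J$ be its
kernel, and let $A_1,B_1,C_1$ be the preimages of $A,B,C$.

The profinite pushout $P=A_1\amalg_{C_1}B_1$ maps to $\widehat\Delta$, so $A_1$ and $B_1$ embed in
$P$. The subgroup $J$ is normal in both of them, and hence in $P$, and
$P/J\cong A\amalg_CB=\widehat\Gamma$. Thus the map $P\to\widehat\Delta$ is an isomorphism on $J$ and
on the quotient by $J$, and so is an isomorphism.
\end{proof}

The same splitting argument applies to any group which maps onto $\Delta$. Examples are the triangle
groups whose three periods are divisible by $p$, and the fundamental groups of Seifert fibred spaces
over the $(p,p,p)$ orbifold, including those which are not Haken.

The proof gives no explicit value of $p$, since the constants in Section~\ref{constants} are not
explicit. It also relies on $\eps$ being small, so it does not cover triangle groups such as
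$(2,3,7)$. The torsion in $\Gamma$ is essential to Lemma~\ref{small}, and nothing is claimed here
about products of two conjugacy classes in free groups.

\end{document}
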